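\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cJ{{\mathcal J}}
\def\ee{{\bf e}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\AW}{AW}

\title{The roots of the partition function of staircase tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fugacity partition function of staircase tableaux records the number of particles in the steady state of the PASEP. We find all nonnegative values of its five parameters for which it is real-rooted in every size. When the process is irreducible, we solve the same problem for the stability of its multivariate refinement.
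\end{abstract}

\maketitle

\section*{Introduction}

In the {\em Partially Asymmetric Simple Exclusion Process} (PASEP), particles move along a row of $n$ sites, with at most one particle per site. They jump right at rate $1$ and left at rate $q$. They enter and leave at rates $\alpha$ and $\gamma$ at the left end, and at rates $\delta$ and $\beta$ at the right end. The steady state can be computed by the Matrix Ansatz \cite{DEHP}, and Corteel and Williams \cite{CW} expressed it through staircase tableaux. The law of the number of particles is then given by the {\em fugacity partition function} $Z_n(y;\alpha,\beta,\gamma,\delta;q)$.

Aval, Boussicault and Dasse-Hartaut \cite{ABD} proved that the roots of $Z_n(y;1,1,0,1;1)$ lie in $(-1,0)$. Hitczenko and Janson \cite{HJ} obtained real-rootedness for $q=1$ and $\gamma=\delta=0$. Br\"and\'en, Leander and Visontai \cite{BLV} deduced from \cite{BBL,Wa} that for $q=1$ and arbitrary boundary rates, even the multivariate partition function is stable. For $q\ne1$, $\alpha=\beta=1$ and $\gamma=\delta=0$, they asked about both stability and real-rootedness \cite[Section 6]{BLV}; the latter was known at $q=0$, where one gets Narayana polynomials. A recent theorem of Basu and Midha \cite{BM} on the $q$-Gaussian law gives, after a change of variable, real-rootedness on the curve $\alpha=\beta=1-q$, $\gamma=\delta=0$.

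Our purpose is to decide these questions for all values of the parameters. There are two sections. Section \ref{sec:tools} states the classifications (Theorems \ref{thm:main} and \ref{thm:multi}) and develops our tool, a count of sign changes of splines. Section \ref{sec:app} applies it. We obtain:
\begin{itemize}
\item the real-rootedness of $Z_n(y;1,1,0,0;q)$ for every $q\ge0$;
\item the extension of the result of \cite{ABD} to all $Z_n(y;\alpha,\beta,0,\delta;q)$ with $q\ge1$;
\item the complete list of parameters for which all the $Z_n$ are real-rooted;
\item a negative answer to the stability question of \cite{BLV}, for every $q\ne1$.
\end{itemize}

\section{Staircase tableaux and splines}\label{sec:tools}

\subsection{Staircase tableaux}

\begin{defi}[\cite{CW}]
Consider the diagram with rows of lengths $n,n-1,\dots,1$. A {\em staircase tableau} of size $n$ places a letter $\alpha$, $\beta$, $\gamma$ or $\delta$ in each diagonal box and in some other boxes. No letter may lie left of a $\beta$ or $\delta$ in its row, or above an $\alpha$ or $\gamma$ in its column.

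An empty box contributes a factor $q$ if the nearest letter on its right is $\delta$, or if that letter is $\alpha$ or $\gamma$ and the nearest letter below is $\beta$ or $\gamma$. The {\em weight} is the product of these factors and of the letters. The {\em type} $\sigma\in\{0,1\}^n$ is read along the diagonal from Northeast to Southwest, with $1$ for $\alpha,\delta$ and $0$ for $\beta,\gamma$.
\end{defi}

Let $Z_\sigma$ be the total weight of the tableaux of type $\sigma$, and put
$$F_n(x_1,\dots,x_n)=\sum_\sigma Z_\sigma\,x^\sigma,\qquad Z_n(y)=Z_n(y;\alpha,\beta,\gamma,\delta;q)=F_n(y,\dots,y).$$
All parameters are nonnegative. A polynomial is {\em stable} if it does not vanish when all its variables lie in the open upper half-plane. We count the zero polynomial as real-rooted and stable, so that both properties pass to limits. Interlacing is meant in the weak sense.

\begin{thm}\label{thm:main}
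The polynomial $Z_n(y;\alpha,\beta,\gamma,\delta;q)$ is real-rooted for every $n$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $q=1$;
\item[(ii)] $q<1$, $\gamma=\delta=0$ and $\alpha,\beta\ge1-q$; or $q>1$, $\alpha=\beta=0$ and $\gamma,\delta\ge q-1$;
\item[(iii)] $q<1$ and $\alpha\beta=0$; or $q>1$ and $\gamma\delta=0$;
\item[(iv)] for some $\rho\in(0,1)$,
$$\alpha(1-\rho)-\gamma\rho=(1-q)\rho(1-\rho)=\beta\rho-\delta(1-\rho).$$
\end{enumerate}
In every other case, $Z_n$ has non-real roots for all sufficiently large $n$.
\end{thm}

\begin{thm}\label{thm:multi}
Suppose that $q\ne1$ and that the PASEP is irreducible for $n\ge2$. Then $F_n$ is stable for every $n$ if and only if {\rm(iv)} holds, or $\alpha=\gamma=0$, or $\beta=\delta=0$. In these three cases the steady state is a product measure.
\end{thm}

When the process is irreducible, its steady state is $Z_\sigma/Z_n(1)$ \cite{CW}. Reflecting the row, and reflecting it while exchanging particles with holes, give the two symmetries
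\begin{equation}\label{eq:sym}
(\alpha,\beta,\gamma,\delta,q)\mapsto\Big(\frac\delta q,\frac\gamma q,\frac\beta q,\frac\alpha q,\frac1q\Big),
\qquad
(\alpha,\beta,\gamma,\delta,q)\mapsto(\beta,\alpha,\delta,\gamma,q).
\end{equation}
In the irreducible case the first preserves $Z_n(y)/Z_n(1)$, and the second turns it into $y^nZ_n(1/y)/Z_n(1)$. Both preserve the stability of $F_n$.

\subsection{The Askey--Wilson functional}

We write $(t;q)_k=\prod_{0\le j<k}(1-tq^j)$; several arguments denote a product. Let $\alpha,\beta>0$ and $q\ne1$. Let $\{a,c\}$ and $\{b,d\}$ be the roots of
$$\alpha t^2-(1-q-\alpha+\gamma)t-\gamma\qquad\text{and}\qquad \beta t^2-(1-q-\beta+\delta)t-\delta,$$
each pair in either order. Put $(A,B,C,D)=(a/\sqrt y,\,b\sqrt y,\,c/\sqrt y,\,d\sqrt y)$. Corteel, Stanley, Stanton and Williams \cite[Corollary 2.9 and Lemma 3.2]{CSSW} proved that
\begin{equation}\label{eq:cssw}
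Z_n(y)=(abcd;q)_n\Big(\frac{\alpha\beta}{1-q}\Big)^n\AW[X^n],\qquad X=(1+\sqrt y\,z)(1+\sqrt y/z).
\end{equation}
Here $\AW$ is the normalized Askey--Wilson integral, a linear functional on polynomials in $z+1/z$ which satisfies
$$\AW[(Az,A/z;q)_k]=\frac{(AB,AC,AD;q)_k}{(ABCD;q)_k}.$$
With $\AW$ defined by these values, \eqref{eq:cssw} is an identity of rational functions, so it also holds for $q>1$.

We need it at $y=-u$ with $u>0$, and in this subsection we take $q>0$. Set
$$v(\tau)=(\tau-1)(1+u/\tau),\qquad \ell_e(\tau)=(1+e\tau/u)(1-e/\tau)=\frac eu\big(v(\tau)-v(e)\big).$$
The map $v$ is an increasing bijection from $(0,\infty)$ to $\R$, with $v(1)=0$ and $v(-u/\tau)=v(\tau)$. We also use $v$ as an indeterminate. Let $\ee=(e_1,e_2,e_3,e_4)$ be real, with $e_1\ne0$ and $E=e_1e_2e_3e_4/u^2\notin\{1,q^{-1},\dots\}$. Define a functional on $\R[v]$ by
$$\cL_\ee[\Pi_k]=\frac{(-e_1e_2/u,\,-e_1e_3/u,\,-e_1e_4/u;q)_k}{(E;q)_k},\qquad \Pi_k=\prod_{j=0}^{k-1}\ell_{e_1q^j}.$$
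It depends continuously on $\ee$ and $u$. The substitution $\tau=-\sqrt y\,z$ gives $X=-v$. Hence, for $\gamma=c=0$ and $a\ne0$,
\begin{equation}\label{eq:ZL}
Z_n(-u)=\Big(\frac{\alpha\beta}{q-1}\Big)^n\cL_{(-a,\,bu,\,0,\,du)}[v^n].
\end{equation}

We shall recognize $\cL_\ee$ by the standard summation by parts. The functions $R_e(\tau)=(1+e\tau/u)/(1-e/(q\tau))$ satisfy
\begin{equation}\label{eq:R}
\frac{\ell_e(q\tau)}{\ell_e(\tau)}=\frac{R_{qe}}{R_e},\qquad \frac1{R_e}=-\frac u{q\tau^2}\,R_{-uq/e},\qquad R_0=1.
\end{equation}
Call $W(\tau)$ a {\em weight for} $\ee$ if $W(q\tau)/W(\tau)=u^2q^{-2}\tau^{-4}\prod_{i=1}^4R_{e_i}(\tau)$. For $f\in\R[v]$, write $\hat f(\tau)=(\tau+u/\tau)f(v(\tau))$. Finally put
$$f_k=(1-q^kE)\,\Pi_{k+1}-\prod_{i=2}^4(1+q^ke_1e_i/u)\;\Pi_k .$$
A functional that vanishes on every $f_k$ is a multiple of $\cL_\ee$.

\begin{lem}\label{lem:parts}
Let $W$ be a weight for $\ee$. There is a Laurent polynomial $P_k$ with $P_k(e_1)=0$ such that $G_k=WP_k$ satisfies $W(\tau)\hat f_k(\tau)=G_k(\tau)-G_k(q\tau)$.
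\end{lem}

\begin{proof}
Let $\Phi(\tau)=\tau^{-2}\prod_i(1+e_i\tau/u)$ and $\Psi(\tau)=\Phi(-u/\tau)$. The hypothesis reads $W(q\tau)\Psi(q\tau)=W(\tau)\Phi(\tau)$. With $\eta(\tau)=(-e_1\tau/u,\,qe_1/\tau;q)_k$ we have
$$\Psi(\tau)\eta(\tau)-\Phi(\tau)\eta(q\tau)=\Pi_k\cdot(\Psi^*-\Phi^*),$$
where the star means that $e_1$ is replaced by $e=q^ke_1$. Now $\Psi^*-\Phi^*$ has exponents in $[-2,2]$ and changes sign under $\tau\mapsto-u/\tau$. So it is $\tau+u/\tau$ times an affine function of $v$. Comparing the coefficients of $\tau^2$ and the values at $\tau=e$ gives
$$eu\,(\Psi^*-\Phi^*)=(\tau+u/\tau)\Big((1-q^kE)\,\ell_e-\prod_{i=2}^4(1+ee_i/u)\Big).$$
Take $P_k=eu\,\Psi\eta$.
\end{proof}

\subsection{Sturmian functionals}

\begin{defi}
A functional $\cM$ on $\R[v]$ is {\em Sturmian of order $n$} on an open interval $I$ if, for all $x\in I$,
$$\cM[(v-x)^n]=0\quad\Longrightarrow\quad \cM[(v-x)^{n-1}]\;\cM[(v-x)^{n+1}]\le0.$$
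It is {\em Sturmian} if this holds for every $n\ge1$.
\end{defi}

\begin{lem}\label{lem:closed}
A pointwise limit of functionals that are Sturmian of order $n$ on $I$ is Sturmian of order $n$ on $I$.
\end{lem}

\begin{proof}
Let $\cM_k\to\cM$ and $\cM[(v-x)^n]=0$. We may assume $\cM[(v-x)^{n-1}]\ne0$. Then $x$ is a simple root of $t\mapsto\cM[(v-t)^n]$. So the corresponding polynomials for $\cM_k$ have real roots $x_k\to x$, and we pass to the limit in the inequality at $x_k$.
\end{proof}

Call the parameters {\em generic} if no two consecutive polynomials $Z_m,Z_{m+1}$ have a common root. At $(1,1,0,0,1)$ the $Z_m$ are the Eulerian polynomials, which have this property. Taking resultants, we see that almost all parameters with $\gamma=0$ are generic, and so are almost all those with $\gamma=\delta=0$.

\begin{lem}\label{lem:sturm}
Take generic parameters as in \eqref{eq:ZL}, and $U>0$ with $(-1)^mZ_m(-U)>0$ for $m\le n$. Suppose that $\cL_{(-a,bu,0,du)}$ is Sturmian near $0$ for each $u\in(0,U)$. Then $Z_n$ has $n$ roots in $(-U,0)$, and they interlace those of $Z_{n-1}$.
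\end{lem}

\begin{proof}
Let $N_n(u)$ be the number of sign changes in $Z_0(-u),\dots,Z_n(-u)$. It goes from $0$ to $n$ as $u$ goes from $0$ to $U$. By \eqref{eq:ZL} and genericity, $Z_{m-1}Z_{m+1}<0$ at each root of $Z_m$ in $(-U,0)$. So $N_n$ changes only at roots of $Z_n$, and by at most one. Since $Z_n$ has degree $n$, it has $n$ roots there, and $N_n(u)$ counts those in $(-u,0)$. Interlacing follows from $N_n-N_{n-1}\in\{0,1\}$.
\end{proof}

Our first supply of such functionals comes from the classical count of zeros of derivatives of B-splines \cite{CS}.

\begin{lem}\label{lem:bspline}
Let $p_1<\dots<p_m$, and let $Q$ be a real polynomial of degree $r$ with a root in $r$ of the intervals $(p_j,p_{j+1})$. Put $\rho_j=Q(p_j)/\prod_{l\ne j}(p_j-p_l)$ and $s=m-r-2$. For $1\le n<s$, the functional $f\mapsto\sum_{j>i}\rho_jf(p_j)$ is Sturmian of order $n$ on $(p_i,p_{i+1})$.
\end{lem}

\begin{proof}
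The sequence $(\rho_j)$ has $s+1$ sign changes, and $\sum_j\rho_jf(p_j)=0$ when $\deg f\le s$. So for $0\le n\le s$, the nonzero function $S_n(x)=\sum_{p_j>x}\rho_j(p_j-x)^n$ has compact support. Let $z_n$ be its number of sign changes. The jumps of $S_0$ are the $-\rho_j$, whence $z_0\le s$. Since $S_{n+1}'=-(n+1)S_n$, Rolle's theorem gives $z_n\ge z_{n+1}+1$ for $n<s$.

If the claim fails at order $n$, then $|S_{n+1}|$ has a positive strict local minimum. This gives two more sign changes of the derivative, so $z_n\ge z_{n+1}+3$. Summing over all orders yields $z_0\ge s+2$, a contradiction.
\end{proof}

\subsection{Removing a knot}

For $q<1$ we need splines with infinitely many knots, and the count must be made locally.

\begin{defi}
A {\em chain} consists of a locally finite set $K\subset\R$ of {\em knots}, unbounded on both sides, and functions $S_0,S_1,\dots$ on $\R$. We require that $S_0$ be a nonzero constant on each component of $\R\setminus K$ and change sign at every knot. For $n\ge1$, we require that $S_n$ be continuous, with $S_n'=-nS_{n-1}$ off $K$. The chain is {\em regular} if
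\begin{itemize}
\item[(R1)] $|S_1|$ has a strict local maximum at every knot;
\item[(R2)] $S_n(x)=0$ with $n\ge1$ implies $S_{n-1}(x)S_{n+1}(x)<0$.
\end{itemize}
\end{defi}

Let $S$ be continuous and piecewise analytic, with $S$ and $S'$ having isolated zeros. A {\em dip} of $S$ is a point where $S'$ changes sign and $|S|$ has a local minimum. Given $L<R$, let $z(S)$ and $m(S)$ count the sign changes and the dips of $S$ in $(L,R)$. Endpoints are always chosen away from the knots and from the zeros of the functions involved. Put $\chi(x)=1$ if $S(x)S'(x)>0$, and $\chi(x)=0$ otherwise. Then
\begin{equation}\label{eq:rolle}
z(S')-z(S)+\chi(R)-\chi(L)=2m(S).
\end{equation}
Indeed, both sides are additive in the interval. Around a zero of $S$, the function $\chi$ rises by one and exactly one of $S,S'$ changes sign. Around a nonzero extremum, $\chi$ rises at a dip and falls otherwise.

Let $\var_N(x)$ be the number of sign changes in $S_0(x),\dots,S_N(x)$, and let $k$ be the number of knots in $(L,R)$. Summing \eqref{eq:rolle} along a chain gives a form of the Budan--Fourier theorem for splines \cite{dBS}:
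\begin{equation}\label{eq:BF}
z(S_N)=k+\var_N(R)-\var_N(L)-2\sum_{n=1}^Nm(S_n).
\end{equation}

\begin{lem}\label{lem:dip}
Conditions {\rm(R1)} and {\rm(R2)} hold on an open interval if and only if no $S_n$ with $n\ge1$ has a dip in it.
\end{lem}

\begin{proof}
(R1) says that $S_1$ has no dip. For $n\geq1$, (R2) gives $S_{n+1}S_{n+1}''<0$ at each critical point of $S_{n+1}$, so $S_{n+1}$ has no dip.

Conversely, suppose that there are no dips and that $S_n(x)=0$. Then $S_n$ changes sign at $x$. So $|S_{n+1}|$ has a strict local maximum there, and $S_{n+1}(x)\ne0$. Thus no two consecutive functions vanish together, and (R2) follows from the sign of $S_{n+1}''(x)$.
\end{proof}

The next operation is Laguerre's polar derivative, taken at a knot.

\begin{prop}\label{prop:remove}
Let $(S_n)$ be a regular chain and $p\in K$. Then $\tilde S_n=S_{n+1}+(x-p)S_n$ is a regular chain with knots $K\setminus\{p\}$.
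\end{prop}

\begin{proof}
Differentiation gives $\tilde S_n'=-n\tilde S_{n-1}$. By (R1), the affine function $S_1$ vanishes at an interior point $x_1$ of each component of $\R\setminus K$, and $\tilde S_0=(x_1-p)S_0$ on that component. So $\tilde S_0$ is nonzero, is continuous at $p$, and changes sign at all other knots. Hence $(\tilde S_n)$ is a chain.

Condition (R2) holds at $p$, because $\tilde S_n(p)=S_{n+1}(p)$. By the symmetry $S_n(x)\mapsto(-1)^nS_n(-x)$, it remains to treat $(p,\infty)$. Fix $N$ and take $p<L<R$, with $L$ close to $p$. We write $\widetilde{\var}_N$ for the count attached to the new chain.

For $n\le N$, the numbers $\tilde S_n(L)$ and $S_{n+1}(L)$ have the same sign. This is clear if $S_{n+1}(p)\ne0$. Otherwise $n\ge1$ and $S_n(p)\ne0$, and the two functions have slopes $-nS_n(p)$ and $-(n+1)S_n(p)$ at $p$. Moreover $S_0(L)S_1(L)>0$ by (R1). Therefore
$$\widetilde{\var}_N(L)=\var_{N+1}(L).$$
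Each $\tilde S_n(R)$ is a positive combination of $S_n(R)$ and $S_{n+1}(R)$, so inserting it between them creates no sign change. Put $\epsilon=1$ if $\tilde S_N(R)S_{N+1}(R)<0$, and $\epsilon=0$ otherwise. We get
$$\widetilde{\var}_N(R)+\epsilon\le\var_{N+1}(R).$$
Finally, the derivative of $S_{N+1}/(x-p)^{N+1}$ is $-(N+1)\tilde S_N/(x-p)^{N+2}$. Apply \eqref{eq:rolle} to this quotient, then \eqref{eq:BF} to the regular chain $(S_n)$:
\begin{align*}
z(\tilde S_N)\ge z(S_{N+1})-\epsilon&=k+\var_{N+1}(R)-\var_{N+1}(L)-\epsilon\\
&\ge k+\widetilde{\var}_N(R)-\widetilde{\var}_N(L).
\end{align*}
By \eqref{eq:BF}, none of $\tilde S_1,\dots,\tilde S_N$ has a dip in $(L,R)$. Let $L\to p$ and $R\to\infty$, and apply Lemma \ref{lem:dip}.
\end{proof}

\subsection{Splines on two lattices}

We now build a regular chain. It is an analogue of the Euler splines, through which Schoenberg \cite{Sch} studied the roots of Eulerian polynomials.

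Let $0<q<1$ and $\theta=\tau\,d/d\tau$. For $f\in\R[v]$, the Laurent polynomial $\hat f=\sum_k\phi_k\tau^k$ is the image under $\theta$ of an antiderivative of $f$ evaluated at $v(\tau)$. So $\phi_0=0$, and we may set
$$g_f(\tau)=\sum_{k\ne0}\frac{\phi_k\tau^k}{1-q^{-k}},\qquad\text{so that}\qquad g_f(\tau)-g_f(\tau/q)=\hat f(\tau).$$
For a Laurent polynomial $h$, let $V(h)$ be the number of sign changes among its nonzero coefficients.

\begin{lem}\label{lem:descartes}
Let $f\ne0$ be real-rooted of degree $r$. Then $V(\theta g_f)=V(\hat f)\le r$, and $V(g_f-\kappa)\le r+1$ for every real $\kappa$.
\end{lem}

\begin{proof}
The exponents of $\hat f$ lie in $[-r-1,r+1]$, so $V(\hat f(\tau))+V(\hat f(-\tau))\le2r+2$. The two terms are equal, because $\hat f(-u/\tau)=-\hat f(\tau)$. Also $\hat f$ has exactly $r$ positive roots, so $V(\hat f)\equiv r\pmod 2$ by Descartes' rule. Hence $V(\hat f)\le r$.

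Next, $k/(1-q^{-k})<0$ for all $k\ne0$, so $V(\theta g_f)=V(\hat f)$. To pass from $\hat f$ to $g_f-\kappa$, we reverse the signs for $k>0$ and insert a constant term. This only affects the count across $k=0$, where one sign change becomes at most two and none becomes one.
\end{proof}

Let $\Lambda_1,\Lambda_2\subset(0,\infty)$ be two distinct cosets of $q^{\Z}$. For $x=v(\xi)$ with $\xi>0$, let $\xi_i$ be the point of $\Lambda_i$ in $(\xi,\xi/q]$, and define
$$\cJ_x[f]=g_f(\xi_1)-g_f(\xi_2).$$

\begin{prop}\label{prop:base}
The functions $S_n(x)=\cJ_x[(v-x)^n]$ form a regular chain with knots $v(\Lambda_1\cup\Lambda_2)$.
\end{prop}

\begin{proof}
The functional $\cJ_x$ is constant between knots. At a knot $p$ it jumps by a multiple of evaluation at $p$. So $S_n$ is continuous for $n\ge1$, with $S_n'=-nS_{n-1}$. Since $g_1$ is strictly decreasing, $S_0$ has the sign of $\xi_2-\xi_1$, which changes at each knot. Thus we have a chain.

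{\em Proof of} (R1). Let $p=v(\xi)$, say with $\xi\in\Lambda_1$, and let $g=g_{v-p}$. Then $g(\xi)=g(\xi/q)$. By Lemma \ref{lem:descartes}, $g'$ has at most one positive root, and its top coefficient is negative. Hence $g>g(\xi/q)$ on $(\xi,\xi/q)$, and $S_1(p)=g(\xi/q)-g(\xi_2)<0$. Just to the right of $p$ we have $\xi_2<\xi_1$, so $S_0<0$. Therefore $|S_1|$ decreases after $p$ and increases before it.

{\em Proof of} (R2). Suppose that $n\ge0$, $S_{n+1}(x)=0$ and $S_n(x)S_{n+2}(x)\ge0$. Write $x=v(\xi)$ and $Y=v-x$. Then $\cJ_x$ vanishes on a plane spanned by $Y^{n+1}$ and $Y^n(\lambda_0-\mu_0Y^2)$, where $\lambda_0,\mu_0\ge0$ are not both zero. Choose a third point $\xi_3\in(\xi,\xi/q)$. This plane contains a nonzero polynomial
$$f=Y^n(\lambda+\nu Y-\mu Y^2),\qquad\lambda,\mu\ge0,$$
such that $g_f(\xi_1)=g_f(\xi_2)=g_f(\xi_3)$. It is real-rooted, of degree $r\le n+2$.

We view $(\xi,\xi/q]$ as a circle and count sign changes cyclically, in the manner of \cite{MSW}. Say that $h$ {\em oscillates} if it has alternating signs at four successive points of $(\xi,\xi/q)$. The points $\xi_1,\xi_2,\xi_3$ cut the circle into three arcs. Each arc contains a point where $g_f-g_f(\xi_1)$ is nonzero, and two of these values have the same sign. So $h_0=g_f-\kappa$ oscillates for a suitable $\kappa$ near $g_f(\xi_1)$. Moreover $V(h_0)\le r+1$.

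Suppose that $j<n$ and that $h_j$ oscillates. Choose $\kappa_j$ strictly between the exponents of two consecutive terms of $h_j$ of opposite signs, and put $h_{j+1}=(\theta-\kappa_j)h_j$. Then $V(h_{j+1})=V(h_j)-1$, and the top coefficient keeps its sign. For all $j\le n$ so reached,
\begin{equation}\label{eq:jump}
h_j(\xi)-h_j(\xi/q)=\Big(\prod_{i<j}(\theta-\kappa_i)\hat f\Big)(\xi)=
\begin{cases}0,&j<n,\\ n!\,\lambda\,(\xi+u/\xi)^{n+1},&j=n.\end{cases}
\end{equation}
So for $j<n$, the restriction of $h_j$ to $(\xi,\xi/q]$ extends to a continuous function invariant under $\tau\mapsto\tau/q$. Apply the mean value theorem to $\tau^{-\kappa_j}$ times this extension, between five successive points of alternating signs spanning one period. It shows that $h_{j+1}$ oscillates.

Thus $h_n$ has at least three roots in $(\xi,\xi/q)$, while $V(h_n)\le r+1-n\le3$. By Descartes' rule, $r=n+2$, so $\mu>0$, and $h_n$ has exactly three positive roots, all simple. Its top coefficient has the sign of $-\mu/(1-q^{-r-1})>0$. Hence $h_n(\xi)<0<h_n(\xi/q)$, which contradicts \eqref{eq:jump}.
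\end{proof}

\section{Applications to the roots}\label{sec:app}

\subsection{Study of $Z_n(y;\alpha,\beta,0,0;q)$ for $q<1$}

\begin{prop}\label{prop:forward}
Let $0\le q<1$ and $\alpha,\beta\ge1-q$. The roots of $Z_n(y;\alpha,\beta,0,0;q)$ are real and negative, and they interlace those of $Z_{n-1}$.
\end{prop}

\begin{proof}
Take $c=d=0$, $a=(1-q)/\alpha-1$ and $b=(1-q)/\beta-1$. By continuity we may assume that $q>0$, that $a,b\in(-1,0)$, that $ab\notin q^{\Z}$, and that the parameters are generic. Fix $u>0$ and put
$$e_1=|a|,\qquad e_2=bu,\qquad\Lambda_1=|a|\,q^{\Z},\qquad\Lambda_2=|b|^{-1}q^{\Z}.$$
Consider the polynomial
$$W=\prod_{j=1}^M\ell_{e_1q^{-j}}\,\ell_{e_2q^{-j}}\in\R[v].$$
Its roots are the $2M$ distinct knots $v(|a|q^{-j})$ and $v(q^j/|b|)$, $1\le j\le M$. For large $M$ they include all knots in the interval $I=\big(v(|a|),v(1/|b|)\big)$, which contains $0$.

The operation of Proposition \ref{prop:remove} amounts to multiplying the argument of $\cJ_x$ by $v-p$. So, by Propositions \ref{prop:base} and \ref{prop:remove}, the functions $\cJ_x[W\cdot(v-x)^n]$ form a regular chain with no knot in $I$. For $x\in I$, the value $\cJ_x[Wf]$ does not depend on $x$, and equals
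$$\cM[f]=g_{Wf}(|a|/q)-g_{Wf}(1/|b|).$$
Thus $\cM$ is Sturmian on $I$ and $\cM[1]\ne0$.

By \eqref{eq:R}, $W$ is a weight for
$$\ee=(e_1,\ e_2,\ -uq^{M+1}/e_1,\ -uq^{M+1}/e_2),\qquad E=q^{2M+2}.$$
Lemma \ref{lem:parts} shows that $g_{Wf_k}(\tau)+G_k(q\tau)$ is constant. Hence
$$\cM[f_k]=G_k(q/|b|)-G_k(|a|)=0,$$
because $W$ vanishes at $\tau=q/|b|$ and $P_k$ vanishes at $\tau=e_1$. So $\cM$ is a nonzero multiple of $\cL_\ee$.

Let $M\to\infty$. By Lemma \ref{lem:closed}, $\cL_{(-a,bu,0,0)}$ is Sturmian on $I$. Lemma \ref{lem:sturm}, with $U$ large, concludes the proof.
\end{proof}

\subsection{Study of $Z_n(y;\alpha,\beta,0,\delta;q)$ for $q\ge1$}

\begin{prop}\label{prop:reverse}
Let $q\ge1$, $\alpha,\beta>0$ and $\delta\ge0$. The roots of $Z_n(y;\alpha,\beta,0,\delta;q)$ lie in $(-\beta/\delta,0)$, and they interlace those of $Z_{n-1}$. Here $\beta/0=\infty$.
\end{prop}

\begin{proof}
Assume first that $q>1$ and $\delta>0$. Take $c=0$ and $a=(1-q)/\alpha-1<-1$. Since $bd=-\delta/\beta$ and $(1+b)(1+d)=(1-q)/\beta$ are negative, we may take $b<-1$ and $d>0$. Put $e_1=|a|$, $e_2=bu$ and $e_4=du$.

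For $u=\beta/\delta$ we have $e_2e_4=-u$. Comparing values on the $\Pi_k$, we see that $\cL_{(e_1,e_2,0,e_4)}$ is evaluation at $v(e_2)=(1-q)/\delta$. So \eqref{eq:ZL} gives
\begin{equation}\label{eq:end}
Z_n(-\beta/\delta)=(-\alpha\beta/\delta)^n .
\end{equation}

Now let $0<u<\beta/\delta$, which means $du<1/|b|$, and suppose that $|b|du\notin q^{\Z}$. Consider the rational function of $v$
$$W_J=\frac{\prod_{j=1}^{J}\ell_{e_4q^{-j}}}{\prod_{j=0}^{M-1}\ell_{e_1q^j}\ \prod_{j=0}^{2J}\ell_{q^{-j}/|b|}}.$$
For large $J$, its $J$ zeros lie in distinct gaps between the poles $v(q^{-j}/|b|)$. The interval $I=\big(v(1/|b|),v(|a|)\big)$ is also a gap between poles, and it contains $0$. By Lemma \ref{lem:bspline}, the sum of the residues of $fW_J\,dv$ at the $M$ poles to the right of $I$ is a functional of $f$ which is Sturmian on $I$ of every order $n<M+J-1$.

As $J\to\infty$, the products converge to a function $W$. By Lemma \ref{lem:closed}, the nonzero functional
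$$\cM[f]=\sum_{j=0}^{M-1}\Res_{\tau=e_1q^j}W(\tau)\hat f(\tau)\,\frac{d\tau}\tau$$
is Sturmian on $I$. By \eqref{eq:R}, $W$ is a weight for
$$\ee=(e_1,\ e_2,\ -uq^{1-M}/e_1,\ e_4),\qquad E=q^{1-M}|b|du\notin q^{\Z}.$$
By Lemma \ref{lem:parts}, $\cM[f_k]$ telescopes to the difference of the residues of $G_k\,d\tau/\tau$ at $e_1$ and at $e_1q^M$. The first vanishes since $P_k(e_1)=0$, and the second since $W$ has no pole at $e_1q^M$. So $\cM$ is a nonzero multiple of $\cL_\ee$.

Letting $M\to\infty$, we find that $\cL_{(-a,bu,0,du)}$ is Sturmian near $0$. Lemma \ref{lem:closed} extends this to the excluded values of $u$. For generic parameters, Lemma \ref{lem:sturm} with $U=\beta/\delta$ now gives the result. The other cases follow by continuity; the endpoints are never roots, by \eqref{eq:end} and $Z_n(0)>0$.
\end{proof}

\begin{rem}
The case $\alpha=\beta=\delta=q=1$ is the result of \cite{ABD}. Theorem \ref{thm:main} shows that $q\ge1$ is the exact range in which all the $Z_n(y;1,1,0,1;q)$ are real-rooted.

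The polynomials $Z_n(y;1,1,0,0;q)$ are the $q$-Eulerian polynomials of Williams \cite{Wi}, which count permutations by weak excedances and crossings \cite{Co}. Propositions \ref{prop:forward} and \ref{prop:reverse} show that they are real-rooted for every $q\ge0$, which answers the univariate question of \cite{BLV}. In particular their coefficients are log-concave.
\end{rem}

\subsection{Non-real roots}

The remaining parameters are excluded by an argument of Lee--Yang type. The growth rates below are familiar from the large deviations of the PASEP \cite{DLS,BWe}. We derive them in a form that needs no restriction on $ab$ or $abcd$.

\begin{prop}\label{prop:nonreal}
Let $0\le q<1$ and $\alpha,\beta>0$. If $Z_n$ is real-rooted for infinitely many $n$, then {\rm(ii)} or {\rm(iv)} holds.
\end{prop}

\begin{proof}
Order the roots so that $a,b\ge0\ge c,d>-1$. Take $y$ large, outside a countable set, so that $|A|,|C|<1$, and $B>1$ if $b>0$. Moving the contour of the Askey--Wilson integral to the unit circle in \eqref{eq:cssw} gives
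\begin{equation}\label{eq:signed}
Z_n(y)=\frac1{(abcd\,q^n;q)_\infty}\Big(\frac{\alpha\beta}{1-q}\Big)^n\int X^n\,d\nu .
\end{equation}
Here $\nu$ is the possibly signed Askey--Wilson measure multiplied by $(abcd;q)_\infty$, and it does not depend on $n$. Its explicit form \cite{AW}, reproduced in \cite[Section 2.1]{BW}, is as follows.
\begin{itemize}
\item On $|z|=1$, its density is $(q,AB,AC,AD,BC,BD,CD;q)_\infty$ times a fixed function that is positive for $z\ne\pm1$.
\item It has finitely many atoms, at the points $z=Bq^k$ and $z=Dq^k$ with $|z|>1$.
\item If $b>0$, the atom at $z=B$ has mass
$$\frac{(B^{-2},AC,AD,CD;q)_\infty}{(A/B,C/B,D/B;q)_\infty}>0.$$
\end{itemize}
The denominators of the masses do not vanish, since $|A|,|C|<1$ and $BD\le0$. So $\nu$ is continuous in $a$, and \eqref{eq:signed} remains valid for large $n$ when $ab$ or $abcd$ lies in $\{1,q^{-1},\dots\}$.

On the circle, $X$ fills the interval from $(\sqrt y-1)^2$ to $(\sqrt y+1)^2$. At the atoms $Dq^k$ we have $0<X<(\sqrt y-1)^2$. If $b=0$, the density is positive and the circle dominates. If $b>0$, the atom at $B$ dominates. Hence
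\begin{equation}\label{eq:growth}
\lim_{n\to\infty}Z_n(y)^{1/n}=\frac{\alpha\beta}{1-q}\times\begin{cases}(1+\sqrt y)^2,&b=0,\\(1+by)(1+1/b),&b>0.\end{cases}
\end{equation}

When $Z_n$ is real-rooted, there is a probability measure $\mu_n$ on $[0,1]$ with
$$\frac1n\log\frac{Z_n(y)}{Z_n(1)}=\int\log(1-t+ty)\,d\mu_n(t).$$
Along a subsequence the $\mu_n$ converge weakly. So $(Z_n(y)/Z_n(1))^{1/n}$ converges to a function $\varphi$ that is analytic on $y>0$. By \eqref{eq:growth} and analyticity, $\varphi$ is proportional to $(1+\sqrt y)^2$ if $b=0$, and to $1+by$ if $b>0$. By the second symmetry in \eqref{eq:sym}, $\varphi$ is also proportional to $(1+\sqrt y)^2$ if $a=0$, and to $a+y$ if $a>0$.

Therefore $a=b=0$ or $ab=1$. The first case is (ii). The second gives (iv) with $\rho=1/(1+a)=b/(1+b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Case (i) follows from \cite[Corollary 5.2]{BLV}, which gives the stability of $F_n$ for $q=1$ in the irreducible case, and from continuity. Case (ii) is Proposition \ref{prop:forward} together with \eqref{eq:sym}. Every point of case (iii) is a limit of parameters obtained by \eqref{eq:sym} from those of Proposition \ref{prop:reverse}.

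In case (iv) with $q\ne1$, the process is irreducible. The Matrix Ansatz \cite{DEHP} is satisfied by the scalars $1/((1-q)(1-\rho))$ for a particle and $1/((1-q)\rho)$ for a hole. So the steady state is the product measure of density $\rho$, and $Z_n$ is proportional to $(1-\rho+\rho y)^n$.

If none of the four conditions holds, the first symmetry reduces us to $q<1$ and $\alpha\beta>0$. Proposition \ref{prop:nonreal} then applies.
\end{proof}

\subsection{Stability of $F_n$}

Stability is preserved by limits, positive rescaling or identification of variables, real specialization, and extraction of the coefficient of a monomial \cite{Wa}. The homogenization of a stable polynomial with nonnegative coefficients is stable \cite[Theorem 4.5]{BBL}. Hence so are its homogeneous components.

\begin{proof}[Proof of Theorem \ref{thm:multi}]
We have just seen that (iv) gives a product measure. If $\beta=\delta=0$, the definition of the tableaux gives $F_n=\prod_i(\alpha x_i+\gamma q^{i-1})$. The case $\alpha=\gamma=0$ is symmetric. In each case $F_n$ is stable.

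Conversely, suppose that every $F_n$ is stable and that none of these three conditions holds. By Theorem \ref{thm:main} we are in case (ii) or (iii).

{\em Case} (ii). We may assume $q<1$, so that $a=b=0$ in the ordering of Proposition \ref{prop:nonreal}. Let $T_n$ be the number of particles on the first $\lfloor n/2\rfloor$ sites. Bryc and Wang \cite[Theorem 1.2]{BW} proved that, for $a,b<1$, the variable $(T_n-n/4)/\sqrt n$ converges in law to $(\mathbb B_{1/2}+\mathbb B^{\rm ex}_{1/2})/\sqrt8$. Here $\mathbb B$ is a Brownian motion and $\mathbb B^{\rm ex}$ an independent Brownian excursion. This limit is not Gaussian, by Cram\'er's theorem.

On the other hand, stability makes the generating function of $T_n$ real-rooted. So $T_n$ is distributed as a sum of independent Bernoulli variables. The central limit theorem and convergence of types then force a Gaussian limit, a contradiction.

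{\em Case} (iii). Using \eqref{eq:sym} and irreducibility, we may assume that $q>1$, $\gamma=0$ and $\alpha,\beta>0$. For $\sigma\in\{0,1\}^n$, put $w(\sigma)=Z_\sigma/(\alpha\beta)^n>0$. By \cite[Theorem 5.2 and Section 6]{CW},
$$w(\sigma10\sigma')=q\,w(\sigma01\sigma')+w(\sigma1\sigma')+w(\sigma0\sigma'),\qquad w(0\sigma)=w(\sigma)/\alpha.$$
Let $t=1+(q-1)/\alpha>1$ and $\lambda_k=(tq^k-1)/(q-1)$, so that $\lambda_0=1/\alpha$ and $\lambda_k=q\lambda_{k-1}+1$. Let $\sigma$ be a word with $k$ ones, of which $k_i$ precede position $i$. Induction, first for $\sigma=1^k0$ and then letter by letter, gives
$$w(\sigma\sigma')=\Big(\prod_{\sigma_i=0}\lambda_{k_i}\Big)w(1^k\sigma')+\sum_{j<k}c_{\sigma,j}\,w(1^j\sigma'),$$
with $c_{\sigma,j}\ge0$ independent of $\sigma'$. Since the $\lambda_k$ are strictly increasing, it follows that $w(1^k0^M)$ has exact order $\lambda_k^M$ as $M\to\infty$. Consequently
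$$\lim_{M\to\infty}\frac{w(\sigma0^M)}{w(1^k0^M)}=\prod_{\sigma_i=0}\lambda_{k_i}.$$

In $F_{N+M}$, set the last $M$ variables to $0$, take the component of degree $k$, normalize, and let $M\to\infty$. Since $\sum_{\sigma_i=0}k_i=\sum_{\sigma_i=1}(N-i)-\binom k2$, a rescaling of the variables shows that
$$H_{N,k}=\sum_{\sigma\in\{0,1\}^N,\ \sum\sigma_i=k}x^\sigma\prod_{\sigma_i=0}\Big(1-\frac{q^{-k_i}}t\Big)$$
is stable. In $H_{N+J+2L,\,J+L}$, extract the coefficient of $x_{N+1}\cdots x_{N+J}$ and set the last $2L$ variables to $1$. As $J\to\infty$ this tends to $\sum_k\binom{2L}{L-k}H_{N,k}$. Dividing by $\binom{2L}L$ and letting $L\to\infty$, we find that $H_N=\sum_kH_{N,k}$ is stable for every $N$.

Let $h(y)=H_N(y,\dots,y)$. It is monic, with roots $-y_i$ where $0<y_1\le\dots\le y_N$. Its coefficients give $\prod y_i=(1-1/t)^N$ and $\sum y_i\le N$. The polynomial
$$H_{N+1}(y,\dots,y,x)=(1+x)\,h(y)-h(y/q)/t$$
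is stable, so all real linear combinations of $h(y)$ and $h(y/q)$ are real-rooted. By Obreschkoff's theorem their roots interlace, that is, $qy_i\le y_{i+1}$. Hence
$$(1-1/t)^N\le N^Nq^{-\binom N2},$$
which is false for large $N$.
\end{proof}

\begin{rem}
For $\alpha=\beta=1$ and $\gamma=\delta=0$, condition (iv) never holds. So for each $q\ne1$ some $F_n$ is not stable, although every $Z_n$ is real-rooted. Since $F_{n+1}(0,x_1,\dots,x_n)=F_n(x_1,\dots,x_n)$ here, stability fails for all large $n$. This answers the stability part of \cite[Question 1]{BLV}.
\end{rem}

\bigskip
\noindent
{\bf\large Open questions.}
The other part of \cite[Question 1]{BLV} asks whether the steady state is negatively associated. This property is weaker than stability, and our results do not decide it. It would also be interesting to know when the coefficients of $Z_n$ remain log-concave outside the four cases of Theorem \ref{thm:main}.

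\end{document}
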